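\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\hw}{\operatorname{wt}}
\newcommand{\ahw}{\overline{\operatorname{wt}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Gluing Criterion and Better Uniquely Decodable Codes for Binary Adder Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Nguyen, \"Osterg{\aa}rd, White, and Wigal proved that a uniquely decodable code for the $T$-user binary adder channel can be improved if some constituent code has average weight different from half of the dimension. We replace this hypothesis by a weaker one, which is necessary and sufficient for their gluing to work with almost all words retained. The gain is explicit and goes to one user at no asymptotic cost to the others. We also construct codes that improve the best known sum rate for every $3\le T\le 8$. For example, the bounds for three, seven, and eight users rise from $1.5395$, $2.0774$, and $2.1683$ to $1.5626$, $2.1137$, and $2.2018$.
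\end{abstract}

\maketitle

\section{Introduction}

In the $T$-user \emph{binary adder channel}, user $i$ chooses a word $u_i$ from a nonempty \emph{constituent code} $C_i\subset\{0,1\}^d$, and the receiver sees $u_1+\dots+u_T\in\Z^d$. The code $C_1,\dots,C_T$ is \emph{uniquely decodable} (UD) if this sum always determines its terms. The rate of user $i$ is $R_i=d^{-1}\log_2|C_i|$, and the \emph{sum rate} is $R=R_1+\dots+R_T$. The closure of the set of rate tuples of UD codes is the \emph{zero-error capacity region}. We write $\rho_T$ for the supremum of the sum rates.

The value of $\rho_T$ is unknown for every $T\ge2$. It is at most the entropy $R_{\text{upper}}$ of a sum of $T$ independent fair bits \cite{L,Liao}. For two users, Lindstr\"om's lower bound $\log_2\sqrt6$ was raised in a series of papers, including \cite{CT,AB,MO,BNOWW}. Zhang \cite{Z} recently improved the upper bound $3/2$, and Yu \cite{Y} showed that $1.3186<\rho_2<1.4801$. Codes for many users were constructed by Chang and Weldon \cite{CW} and by Khachatrian and Martirossian \cite{KM}. Kiviluoto and \"Osterg{\aa}rd \cite{KO} found better ones for $3\le T\le5$.

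Our starting point is the main theorem of Balogh, Nguyen, \"Osterg{\aa}rd, White, and Wigal \cite{BNOWW}: if a constituent of a UD code has average weight different from $d/2$, then $R<\rho_T$. Their proof glues a power of that constituent to its complement and tells the two apart by weight. Yu's lower bound uses the same gluing with a weighted sum of coordinates. To our knowledge, the bounds in \cite{BNOWW} have remained the best for $3\le T\le8$. Table~\ref{table} compares them with those proved here. Lower bounds are rounded down and upper bounds up.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$T$ & $R$ in \cite{KO,KM} & $R$ in \cite{BNOWW} & $d_{\text{new}}$ & $R_{\text{new}}$ & $R_{\text{upper}}$\\
\hline\hline
3 & 1.5381 & 1.5395 & 240 & \textbf{1.5626} & 1.8113\\
4 & 1.7500 & 1.7505 & 400 & \textbf{1.7514} & 2.0307\\
5 & 1.8962 & 1.8970 & 68 & \textbf{1.9028} & 2.1982\\
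6 & 2.0000 & 2.0052 & 480 & \textbf{2.0171} & 2.3334\\
7 & 2.0731 & 2.0774 & 600 & \textbf{2.1137} & 2.4467\\
8 & 2.1666 & 2.1683 & 12 & \textbf{2.2018} & 2.5442\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Bounds on $\rho_T$. The new codes have dimension $d_{\text{new}}$.}
\label{table}
\end{table}

We strengthen both the general and the numerical results of \cite{BNOWW}. Theorem~\ref{main} determines exactly when two codes can be glued with almost all words retained. It applies to some codes whose constituents all have average weight $d/2$, and it gives an explicit new point of the capacity region. For two-user codes that can be decoded successively, Theorem~\ref{successive} removes the weight hypothesis altogether. We do not know whether it can be removed for every code.

Most of the numerical improvement comes from two devices. In the first, the receiver learns the positions in which one user has a choice of words, and this user sends further information through the number of choices made in one direction. In the second, two users are allowed to collide in one group of coordinates, and they resolve the collision together in another. None of the constructions needs a computer search.

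Section~\ref{sect:general} contains the general results, and Section~\ref{sect:codes} constructs the codes in Table~\ref{table}. Section~\ref{sect:con} states what remains open.

\section{A General Criterion}\label{sect:general}

Write $\hw(x)$ for the sum of the coordinates of $x$. For a code $C$, let $\ahw(C)$ and $\sigma(C)$ be the mean and standard deviation of the weight of a uniformly chosen word. The all-ones vector is $\bone$, and $C^n$ is the set of concatenations of $n$ words of $C$, which we call \emph{blocks}.

Let $\bC=(C_1,\dots,C_T)$ be a UD code. An \emph{alternative} to $\bC$ is a UD code $\bC'=(C_1',\dots,C_T')$ of the same dimension with $|C_1'|=|C_1|$ and $C_i'=C_i$ for $i\ge2$. Any user may of course play the role of user~$1$. Unique decodability depends only on the difference sets $C_i-C_i$, so $C_1'=\bone-C_1$ always gives an alternative.

A \emph{collision} is a choice of $u_i\in C_i$ and $u_i'\in C_i'$ with $\sum_i u_i=\sum_i u_i'$. We call $\bC$ and $\bC'$ \emph{inseparable} if there is a probability distribution on collisions under which each of the $2T$ words is uniform on its code. No independence is required. Otherwise they are \emph{separable}. The next lemma supplies a substitute for the Hamming weight.

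\begin{lemma}\label{scores}
If $\bC$ and $\bC'$ are separable, then there are functions $s_i\colon C_i\to\R$ and $s_i'\colon C_i'\to\R$, each with average zero, such that every collision satisfies
\begin{equation}\label{sep}
\sum_{i=1}^T\bigl(s_i(u_i)+s_i'(u_i')\bigr)\ge1.
\end{equation}
\end{lemma}

\begin{proof}
If there is no collision, take all functions to be zero. Otherwise, regard each collision as a tuple of $2T$ point masses in $\prod_i\R^{C_i}\times\prod_i\R^{C_i'}$. By separability, the tuple $\nu$ of uniform distributions lies outside their convex hull. Hence some linear functional $f$ satisfies $f(\omega)-f(\nu)\ge1$ for every collision $\omega$. The components of $f$ are functions on the $2T$ codes. Subtract from each its average.
\end{proof}

\begin{theorem}\label{main}
Let $\bC$ be a UD code of dimension $d$ with rates $R_1,\dots,R_T$, and let $\bC'$ be an alternative.
\begin{enumerate}
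\item[(a)] Suppose that they are separable. Let $\sigma$ be the sum of the standard deviations of any $2T$ functions as in Lemma~\ref{scores}, and let $m\ge(37\sigma)^2$ be a positive integer. For every $N\ge1$ there is a UD code of dimension $dmN$ with
\[
|C_1^*|\ge\tfrac12\,2^{N/2}|C_1|^{mN},\qquad |C_i^*|\ge\tfrac12|C_i|^{mN}\quad(i\ge2).
\]
Consequently $\bigl(R_1+\frac1{2dm},R_2,\dots,R_T\bigr)$ lies in the zero-error capacity region.
\item[(b)] Suppose that they are inseparable. Let $n\ge1$, and let $A\subset C_1^n$, $B\subset(C_1')^n$, and $C_i^*\subset C_i^n$ for $i\ge2$ all have relative density greater than $1-\frac1{2T}$. Then $A+C_2^*+\dots+C_T^*$ meets $B+C_2^*+\dots+C_T^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The binary entropy of $0.11$ is less than $1/2$, so a Hamming ball of radius $0.11N$ in $\{0,1\}^N$ has at most $2^{N/2}$ points. A greedy choice gives $E\subset\{0,1\}^N$ with $|E|\ge2^{N/2}$ whose distinct words differ in more than $0.11N$ places.

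Divide $mN$ blocks into $N$ segments of $m$ blocks. For $e\in E$, let $D_e$ consist of the words whose blocks in segment $a$ lie in $C_1$ if $e_a=0$, and in $C_1'$ if $e_a=1$. Thus $|D_e|=|C_1|^{mN}$. For a word $u$ of $D_e$, let $M_{1,a}(u)$ be the absolute value of the sum over segment $a$ of $s_1$ or of $s_1'$, according to $e_a$. For $i\ge2$ and $u\in C_i^{mN}$, form the sums of both $s_i$ and $s_i'$ over segment $a$, and let $M_{i,a}(u)$ be the sum of their absolute values.

Let $\sigma_i$ be the sum of the standard deviations of $s_i$ and $s_i'$. The blocks of a uniformly chosen word are independent, so $\mathbb E M_{i,a}\le\sigma_i\sqrt m$ by the Cauchy--Schwarz inequality. Keep the words for which
\begin{equation}\label{keep}
\sum_{a=1}^N M_{i,a}(u)\le2\sigma_i\sqrt m\,N.
\end{equation}
This defines $A_e\subset D_e$ and $C_i^*\subset C_i^{mN}$ for $i\ge2$. By Markov's inequality, each contains at least half of the words.

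Suppose that $\sum_i u_i=\sum_i v_i$, where $u_1\in A_e$, $v_1\in A_f$, $e\ne f$, and $u_i,v_i\in C_i^*$ for $i\ge2$. A segment with $e_a\ne f_a$ consists of $m$ collisions. Adding \eqref{sep} over them gives
\[
m\le\sum_{i=1}^T\bigl(M_{i,a}(u_i)+M_{i,a}(v_i)\bigr).
\]
Summing over these segments and using \eqref{keep}, we get $0.11Nm<4\sigma\sqrt m\,N$. This contradicts $\sqrt m\ge37\sigma$.

The sets $A_e+C_2^*+\dots+C_T^*$ are therefore pairwise disjoint, and so are the $A_e$. Put $C_1^*=\bigcup_e A_e$. The received sum determines $e$, after which each block is decoded using $\bC$ or $\bC'$. Letting $N\to\infty$ gives the assertion about rates.

(b) Concatenate $n$ independent collisions drawn from a distribution witnessing inseparability. Each of the $2T$ resulting words is uniform, so it misses its prescribed subset with probability less than $1/(2T)$. With positive probability none of them does.
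\end{proof}

In the separable case, the subsets in (b) can be chosen with densities tending to $1$ and with disjoint sumsets. Indeed, keep the words on which the relevant sums of $s_i$ and $s_i'$ are less than $n/(2T)$, and use \eqref{sep} and the law of large numbers. Thus separability is exactly the condition needed for gluing with almost all words retained.

\begin{corollary}\label{cor}
If $\bC$ has an alternative in which the average vectors of $C_1$ and $C_1'$ differ, then $R<\rho_T$. This holds, in particular, if one word of $C_1$ can be replaced by a word outside $C_1$ without losing unique decodability. If $\ahw(C_1)\ne d/2$, then Theorem~\ref{main}(a) holds with
\[
\sigma=\frac{\sigma(C_1)+\dots+\sigma(C_T)}{|d/2-\ahw(C_1)|}.
\]
\end{corollary}

\begin{proof}
Taking expectations in $\sum_i u_i=\sum_i u_i'$ shows that inseparability forces equal average vectors. For the last assertion, let $C_1'=\bone-C_1$ and $\Delta=d-2\ahw(C_1)$. The functions $s_i=(\hw-\ahw(C_i))/\Delta$ and $s_i'=(\ahw(C_i')-\hw)/\Delta$ satisfy \eqref{sep} with equality.
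\end{proof}

This contains the main theorem of \cite{BNOWW}. Separability is a strictly weaker hypothesis, even for the alternative $C_1'=\bone-C_1$. For example, both $C_1=\{000,011,101,110\}$ and $C_2=\{000,111\}$ have average vector $\frac12\bone$, but the word $011$ occurs in no collision.

Call a pair $C_1,C_2$ \emph{successively decodable} if there is a chain of subgroups $\Z^d=\Lambda_0\supset\dots\supset\Lambda_\ell=\{0\}$ such that no \emph{layer} $\Lambda_j\setminus\Lambda_{j+1}$ meets both $C_1-C_1$ and $C_2-C_2$. Such a pair is UD. Lindstr\"om's pair $\{01,10,11\},\{00,11\}$ is an example, with $\Lambda_1=\Z(1,1)$.

\begin{theorem}\label{successive}
Every successively decodable pair has sum rate strictly less than $\rho_2$.
\end{theorem}

\begin{proof}
Color the layers with colors $1$ and $2$ so that all nonzero differences of $C_i$ have color $i$. Any two codes with this property form a UD pair. Suppose that the sum rate is $\rho_2$. Then neither code can be enlarged while keeping the property.

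A \emph{cell} is a nonempty intersection of $\{0,1\}^d$ with a coset of some $\Lambda_j$. If $X$ is a cell and $y\in\{0,1\}^d\setminus X$, then the differences $x-y$, $x\in X$, lie in a single layer. Choose a smallest cell $X$ that has at least two points and meets both codes. The whole cube is such a cell, so $X$ exists. Take the largest $j$ for which $X$ lies in a coset of $\Lambda_j$. The cosets of $\Lambda_{j+1}$ split $X$ into at least two cells, and differences between these parts all have one color, say $1$.

The code $C_1$ meets every part, since a point of a missed part could be added to it. The code $C_2$ meets just one part. By the choice of $X$, that part is a single point. Replacing this word of $C_2$ by any other point of $X$ preserves the colors of all differences. Corollary~\ref{cor} now gives a contradiction.
\end{proof}

\section{New Codes}\label{sect:codes}

This section proves the following result.

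\begin{theorem}\label{records}
For each $3\le T\le8$ there is a $T$-user UD code of dimension $d_{\text{new}}$ and sum rate greater than $R_{\text{new}}$, as listed in Table~\ref{table}.
\end{theorem}

Gluing is much more efficient if the receiver can first find the blocks in which user~$1$ has a choice. A \emph{ladder system} of rank $r$ and dimension $d$ consists of codes $C_2,\dots,C_T\subset\{0,1\}^d$, \emph{scores} $z_i\colon C_i\to\Z^r$, and a finite set of \emph{ladders}. A ladder $L$ has a \emph{height} $k(L)\in\Z_{\ge0}^r$ and a word $L(t)\in\{0,1\}^d$ for each integer vector $0\le t\le k(L)$. We require:
\begin{enumerate}
\item[(L1)] the sum $L(t)+u_2+\dots+u_T$ determines both $L$ and $t+z$, where $z=\sum_{i\ge2}z_i(u_i)$;
\item[(L2)] the $(T-1)$-user code $C_2,\dots,C_T$ is UD.
\end{enumerate}
The \emph{enumerator} of the system is $F(x)=\sum_L\prod_jx_j^{k_j(L)}$. Giving user~$1$ the words $L(0)$ produces a UD code of \emph{size} $\prod_i|C_i|=F(\bone)\prod_{i\ge2}|C_i|$. Scores are added under concatenation, and unspecified scores are zero.

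The next lemma turns one ladder system into another, so it can be iterated. Confining one user to a range of weights, while another uses words whose weights are widely spaced, is an idea from the two-user constructions in \cite{CT,AB}. The splitting of coordinates into sums and differences used below is also classical \cite{CM,CW,KM}.

\begin{lemma}\label{ladder}
Take a ladder system with enumerator $F$, and positive integers $n,w_1,\dots,w_r$. For $i\ge2$, choose nonempty $C_i^*\subset C_i^n$ so that coordinate $j$ of the total score always lies in a fixed set of $w_j$ consecutive integers. These codes and scores belong to a ladder system of dimension $dn$ whose enumerator is obtained from $F^n$ by the replacement
\[
\prod_jx_j^{k_j}\ \longmapsto\ \prod_j\Bigl(\lfloor k_j/w_j\rfloor+x_j^{\,k_j\bmod w_j}\Bigr).
\]
\end{lemma}

\begin{proof}
A sequence of $n$ ladders defines a ladder $L$ whose height $k$ is the sum of their heights. To define $L(t)$, fix a splitting of $t$ among the $n$ ladders and concatenate the corresponding words. These ladders satisfy (L1) and have enumerator $F^n$.

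Now cut $L$ into ladders $L_q$, where $0\le q_j\le\lfloor k_j/w_j\rfloor$. Coordinate $j$ of the height of $L_q$ is $k_j\bmod w_j$ if $q_j=\lfloor k_j/w_j\rfloor$, and is zero otherwise. Put $L_q(t')=L(t)$ with $t_j=q_jw_j+t_j'$. This gives the stated enumerator.

The receiver knows $L$ and $v=t+z$. If coordinate $j$ of $z$ lies in $[l_j,l_j+w_j-1]$, then
\[
q_j=\min\bigl\{\lfloor(v_j-l_j)/w_j\rfloor,\ \lfloor k_j/w_j\rfloor\bigr\}.
\]
Hence it also knows $q$ and $t'+z$, which proves (L1). Condition (L2) passes to powers and subsets.
\end{proof}

Among the words of length six, $15$, $20$, and $15$ have weights $2$, $3$, and $4$. The proportion of sequences of twenty such words with total weight $60$ is
\[
\tau=10^{-20}\sum_{j=0}^{10}\binom{20}{2j}\binom{2j}{j}9^j4^{20-2j}=0.114205\ldots>0.1142.
\]

\subsection{Three users}

Let $d=r=2$. Give the words of $C_2=\{00,11\}$ scores $(0,0),(1,0)$, and those of $C_3=\{01,10\}$ scores $(0,0),(0,1)$. There are two ladders: $00\to11$ of height $(1,0)$, and $01\to10$ of height $(0,1)$. Index them by $\pi=0,1$. If $t+z=(\alpha,\beta)$, then the received sum is
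\[
(\alpha+\beta,\ \alpha-\beta+1+\pi).
\]
Its weight determines $\pi$ and $\alpha$, and its first coordinate then gives $\beta$. Thus (L1) holds, and (L2) is immediate. The enumerator is $x+y$.

Apply Lemma~\ref{ladder} with $n=6$ and $w=(3,3)$, restricting each coordinate of the score to $\{2,3,4\}$. Users $2$ and $3$ keep $50$ words each. The new enumerator is
\[
G(x,y)=86+6(x+y)+15(x^2+y^2)+21(x^2y+xy^2).
\]
Since $G(1,1)=170$, we already have a code of dimension $12$, size $170\cdot50^2=425000$, and sum rate greater than $1.5580$.

Apply the lemma again with $n=20$ and $w=(1,1)$, fixing the score at $(60,60)$. At $(1,1)$ we have $G_x=G_y=99$ and $G_{xy}=84$. A monomial $x^ky^l$ yields $(k+1)(l+1)$ ladders, so their total number is
\[
170^{20}\left(1+40\cdot\frac{99}{170}+20\cdot\frac{84}{170}+380\Bigl(\frac{99}{170}\Bigr)^2\right)>163\cdot170^{20}.
\]
Users $2$ and $3$ have $50^{20}\tau$ words each. The sum rate is greater than
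\[
\frac{20\log_2 425000+\log_2(163\tau^2)}{240}>1.5626.
\]

\subsection{Four users}

Here we argue directly. Consider the words
\begin{align*}
u_1&=(a,b,c,1-a),& u_2&=(\alpha,1-\alpha,\delta,\alpha),\\
u_3&=(\beta,\beta,1-\beta,\epsilon),& u_4&=(\gamma,\gamma,\gamma,\gamma),
\end{align*}
where all letters are bits and $c\in\{a,b\}$. The choice $c=\min(a,b)$ gives the four-user seed of \cite{BNOWW}, up to permuting and negating coordinates. The sum $y$ satisfies
\begin{align*}
y_1&=a+\alpha+\beta+\gamma,& y_2&=1+b-\alpha+\beta+\gamma,\\
y_3&=1+c+\delta-\beta+\gamma,& y_4-y_1&=1-\beta+\epsilon-2a.
\end{align*}
The parity of $y_1+y_2$ tells whether $a=b$.

If $a=b$, then $y_1-y_2=2\alpha-1$ gives $\alpha$, and $y_3-y_1=1-\alpha+\delta-2\beta$ gives $\delta$ and $\beta$. Next $y_4-y_1$ gives $\epsilon$ and $a$, and $y_1$ gives $\gamma$.

If $a\ne b$, then $y_1+y_2$ gives $\beta+\gamma$, and so $y_3$ gives $c+\delta+2\gamma$. Once $c$ is known, we obtain $\delta,\gamma,\beta$, then $\epsilon,a$ from $y_4-y_1$, and finally $\alpha$ from $y_1$.

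Take $100$ blocks. User $1$ chooses all bits $a,b$ freely. Let $S$ be the set of blocks with $a\ne b$. This user either puts $c=0$ throughout $S$ or, provided that $|S|\ge44$, puts $c=1$ throughout $S$. Restrict users $2$ and $4$ by
\[
42\le\sum\delta\le59,\qquad 44\le\sum\gamma\le57,
\]
so that $130\le\sum(\delta+2\gamma)\le173$. The receiver can compute $\sum_Sc+\sum(\delta+2\gamma)$. It is at most $173$ for the first choice of $c$ and at least $174$ for the second. Hence the code is UD.

Let $K$ be a sum of $100$ independent fair bits. The size of the code, divided by $128^{100}$, is
\begin{multline*}
\bigl(1+\mathbb P(K\ge44)\bigr)\,\mathbb P(42\le K\le59)\,\mathbb P(44\le K\le57)\\
>1.9033\cdot0.9272\cdot0.8367>1.476.
\end{multline*}
The sum rate is greater than $7/4+(\log_2 1.476)/400>1.7514$.

\subsection{Five users}

Let $O$ be the set of the eight words of length four and odd weight, and put
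\[
H_1=\{0011,1100\},\quad H_2=\{0101,1010\},\quad H_3=\{0110,1001\}.
\]

\begin{lemma}\label{quad}
Fix $m_1,m_2,m_3\ge0$. Suppose that $y=j\bone+o+v_1+v_2+v_3$, where $j\in\Z$, $o\in O$, and $v_i$ is a sum of $m_i$ words of $H_i$. Then $y$ determines $j,o,v_1,v_2,v_3$.
\end{lemma}

\begin{proof}
The identity $\hw(y)=4j+\hw(o)+2\sum_im_i$ determines $j$ and $\hw(o)$. Modulo $2$, each $v_i$ is fixed up to complementation. Thus $y$ determines $o$ up to complementation, and $\hw(o)$ decides between the two possibilities. Finally, the differences $(1,1,-1,-1)$, $(1,-1,1,-1)$, and $(1,-1,-1,1)$ are linearly independent.
\end{proof}

Take $C_2=O$, with score $(\hw(o)-1)/2$, and $(C_3,C_4,C_5)=(H_1,H_2,H_3)$. Use the ladders $0000$ and $1111$, both of height zero, and $1000\to1110$ of height one. The underlying code is equivalent to the five-user seed of \cite{BNOWW}. For the three ladders, the weight of the sum is respectively
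\[
7+2z,\qquad 11+2z,\qquad 8+2(t+z).
\]
As $z\in\{0,1\}$, this proves (L1). Lemma~\ref{quad} gives (L2). The enumerator is $2+x$.

Apply Lemma~\ref{ladder} with $n=17$ and $w=4$, keeping scores $7,8,9,10$. User $2$ has $87516\cdot4^{17}$ words, and the number of ladders is
\[
\sum_{k=0}^{17}\binom{17}{k}2^{17-k}\bigl(\lfloor k/4\rfloor+1\bigr)=263873327.
\]
The sum rate is $\frac1{68}\log_2(263873327\cdot87516\cdot32^{17})>1.9028$.

\subsection{Six users}

Take $C_2=\{0000,1111\}$, with scores $0,1$, and $(C_3,\dots,C_6)=(O,H_1,H_2,H_3)$. Use the ladder $0000\to1111$ of height one and the ladder $1000$ of height zero, indexed by $\pi=0,1$. The weight of the sum is
\[
7+\pi+(\hw(o)-1)+4(t+z),
\]
and $\hw(o)-1\in\{0,2\}$. This gives (L1), and Lemma~\ref{quad} gives (L2). The system has size $2^8$ and enumerator $1+x$.

Apply Lemma~\ref{ladder} with $n=6$ and $w=3$, keeping scores $2,3,4$. User $2$ keeps $50$ of its $64$ words. The new enumerator is $65+21x+21x^2$, with value $107$ and derivative $63$ at $x=1$. Apply the lemma again with $n=20$ and $w=1$, fixing the score at $60$. The resulting size is $2^{960}\lambda$, where
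\begin{equation}\label{lambda}
\lambda=\left(\frac{107\cdot50}{64^2}\right)^{20}\left(1+20\cdot\frac{63}{107}\right)\tau>2^{8.25}.
\end{equation}
The sum rate is greater than $2+8.25/480>2.0171$.

\subsection{Seven users}

Write $H_i=\{h_i(0),h_i(1)\}$ and $\bar p=1-p$. Divide ten coordinates into groups of sizes $4,4,2$, and let the users send the following words.
\[
\begin{array}{c|ccc}
\text{user}&\text{first group}&\text{second group}&\text{third group}\\ \hline
1&v&v'&(0,\pi)\\
2&j\bone&j'\bone&(e,e)\\
3&o&o'&(f,\bar f)\\
4&h_1(p_4)&h_2(q_4)&(p_4,p_4)\\
5&h_1(\bar p_5)&h_3(q_5)&(p_5,p_5)\\
6&h_2(q_6)&h_1(p_6)&(p_6,\bar p_6)\\
7&h_3(q_7)&h_1(\bar p_7)&(p_7,\bar p_7)
\end{array}
\]
Here $o,o'\in O$, the words $v,v'$ lie on ladders of the six-user system, and all other parameters are free bits. A ladder consists of a value of $\pi$ and two six-user ladders, concatenated as in Lemma~\ref{ladder}. The enumerator is $2(1+x)^2$. User $2$ has score $j+j'$.

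As for six users, the weights of the first two groups determine the two ladders and $t+z$. The sum in the third group is
\[
(\alpha+\beta,\ \alpha-\beta+3+\pi),\qquad \alpha=p_4+p_5+e,\quad\beta=p_6+p_7+f.
\]
It determines $\pi,\alpha,\beta$, so (L1) holds. For (L2), remove user $1$ and apply Lemma~\ref{quad} to the first two groups. This gives $j,j',o,o'$, every $q_i$, and the differences $p_4-p_5$ and $p_6-p_7$. The remaining bits follow from
\[
\alpha-(p_4-p_5)=2p_5+e,\qquad\beta-(p_6-p_7)=2p_7+f.
\]

The system has size $8\cdot8\cdot128\cdot4^4=2^{21}$, which already gives sum rate $2.1$. Three copies have enumerator $8(1+x)^6$, and their score is a sum of six free bits. Thus Lemma~\ref{ladder}, first with $(n,w)=(3,3)$ and then with $(20,1)$, gains the same factor $\lambda$ as in \eqref{lambda}. The sum rate is greater than $2.1+8.25/600>2.1137$.

\subsection{Eight users}

Let $\Lambda$ be the lattice generated by the linearly independent vectors
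\[
g_1=(1,1,1,1),\quad g_2=(1,1,-1,-1),\quad g_3=(1,-1,0,0),\quad g_4=(0,0,1,-1).
\]
The seven words of
\[
P=\{0000,1000,1100,0010,1010,1110,1011\}
\]
are distinct modulo $\Lambda$. Indeed, the map $x\mapsto(x_1+x_2,x_3+x_4)$ sends $P$ bijectively to $\{0,1,2\}^2\setminus\{(0,2),(2,2)\}$. It sends $\Lambda$ to the lattice generated by $(2,2)$ and $(2,-2)$, which contains no nonzero difference of these seven points.

Use three blocks of length four, indexed by $j\in\Z/3\Z$. In block $j$, user $1$ sends any $v_j\in P$, and user $2$ sends $(e_j,\bar e_j,f_j,\bar f_j)$ for any bits $e_j,f_j$. The other six users form three teams of two. The members of team $j$ choose bits $p_j,q_j$ and $p_j',q_j'$, respectively. Omitting the subscript, they send the following words.
\[
\begin{array}{c|ccc}
&\text{block }j&\text{block }j+1&\text{block }j+2\\ \hline
\text{first member}&(p,\bar p,q,\bar q)&(p,p,p,p)&(q,q,\bar q,\bar q)\\
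\text{second member}&(p',\bar p',q',\bar q')&(\bar p',\bar p',\bar p',\bar p')&(\bar q',\bar q',q',q')
\end{array}
\]
Up to a fixed vector, the sum in block $j$ is
\begin{multline*}
v_j+(p_{j-1}-p_{j-1}')g_1+(q_{j-2}-q_{j-2}')g_2\\
+(p_j+p_j'+e_j)g_3+(q_j+q_j'+f_j)g_4.
\end{multline*}
Reduction modulo $\Lambda$ gives $v_j$, and linear independence gives the four coefficients. From all three blocks we therefore know $p_j-p_j'$ and $p_j+p_j'+e_j$ for every $j$. Their difference gives $2p_j'+e_j$, and hence all three bits. The same argument gives $q_j,q_j',f_j$.

The code is UD and has size $7^3\cdot4^3\cdot4^6$ in dimension $12$. Its sum rate is
\[
\frac32+\frac14\log_2 7>2.2018.
\]
This completes the proof of Theorem~\ref{records}. \qed

\section{Conclusion}\label{sect:con}

The natural remaining question is whether, for $T\ge2$, every UD code has sum rate strictly below $\rho_T$. We have not settled it. By Theorem~\ref{main}, a code attaining $\rho_T$ would be inseparable from every alternative, for every user. In particular, none of its words could be exchanged. For two users, Theorem~\ref{successive} shows that it could not be successively decodable.

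We claim no new numerical bound for two users. For $3\le T\le8$, the parameters were chosen to keep the counts easy to check, and we do not claim that they are optimal.

\end{document}
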